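# Complex rotation numbers of critical circle maps: sharp size, universality and self-similarity of bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the two questions on bubbles left open by Goncharuk and Gorbovickis. Arnold's complex rotation number extends to analytic critical circle maps and is continuous up to the real axis. In a monotone family of such maps, every $p/q$-bubble has size comparable to $q^{-2}$. At every irrational number, the picture of bubbles at the scales of the convergents is asymptotically independent of the family. At a quadratic irrational it converges to a universal self-similar curve. For diffeomorphisms, bubbles are $o(q^{-2})$ near every irrational number and exponentially small near Diophantine numbers.

## 1. Introduction

A *circle map* is an increasing real-analytic homeomorphism $f$ of $\mathbb R$ with $f(x+1)=f(x)+1$. Its rotation number is $\rho(f)\in\mathbb R$. It is *critical of order $d$* if it has exactly one critical point $c$ modulo 1, of odd local degree $d\ge3$. It is *hyperbolic* if it has cycles on $\mathbb R/\mathbb Z$ and none has multiplier 1.

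A *monotone family* is a jointly analytic family $f_t$ with $\partial_tf_t>0$, consisting either of diffeomorphisms or of critical maps of one order. Throughout, $R$ is a compact interval in the interior of the range of $t\mapsto\rho(f_t)$.

For $\omega\in\mathbb H$, Arnold [A] glues the two sides of the annulus $\{0\le\operatorname{Im}z\le\operatorname{Im}\omega\}/\mathbb Z$ by $f+\omega$. The result is a marked torus $\mathbb C/(\mathbb Z+\tau_f(\omega)\mathbb Z)$. Write $\tau(f)=\lim_{\omega\to0}\tau_f(\omega)$. The *$p/q$-bubble* of a family is
$$\mathcal B_{p/q}=\{\tau(f_t):\rho(f_t)=p/q\}.$$
Its *size* is the diameter of the smallest disc tangent to $\mathbb R$ at $p/q$ that contains it.

### Previous results

The results on $\tau$ known to me all concern diffeomorphisms. After work of Risler [R], Moldavskis [M] and Goncharuk [G1], Buff and Goncharuk [BG] proved that $\tau_f$ is continuous on $\overline{\mathbb H}=\mathbb H\cup\mathbb R$ and that $\operatorname{size}\mathcal B_{p/q}=O(q^{-2})$. Goncharuk [G2] proved approximate self-similarity near rational numbers.

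Goncharuk and Gorbovickis [GG] obtained the bound $O(|\alpha-p/q|^\xi q^{-2})$, for some $\xi>0$, near numbers $\alpha$ of bounded type. They asked:

1. Do complex rotation numbers extend to critical circle maps, and are their bubbles self-similar?
2. How large are bubbles near irrational numbers of unbounded type, Liouville numbers in particular?

For critical maps, the known results concern the real rotation number. The parameters with irrational rotation number have measure zero [S] and Hausdorff dimension in $[1/3,1)$ [GS]. Yampolsky's hyperbolicity theorem [Ya] explains the universal parameter scaling of analytic cubic maps.

### New results

**Theorem A (existence).** For a critical circle map $f$, the function $\tau_f:\mathbb H\to\mathbb H$ is well defined and holomorphic, and extends continuously to $\overline{\mathbb H}$. If $f$ is hyperbolic, then $\tau(f)\in\mathbb H$. Otherwise $\tau(f)=\rho(f)$. In every monotone critical family, $t\mapsto\tau(f_t)$ is continuous.

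**Theorem B (sharp size).** For a monotone critical family there is $C$ such that, for all reduced $p/q\in R$,
$$C^{-1}q^{-2}\le\max_{\mathcal B_{p/q}}\operatorname{Im}\tau\le\operatorname{size}\mathcal B_{p/q}\le Cq^{-2}.$$

**Theorem C (universality).** Let $f_t,g_t$ be monotone critical families of the same order with $\rho(f_0)=\rho(g_0)=\alpha$. Here $\alpha$ is any irrational number, with convergents $p_n/q_n$. There is $\kappa>0$ with the following properties.

1. For each $\epsilon>0$ and all sufficiently small $|t|$, $\rho(g_{\kappa t})$ lies between $\rho(f_{(1-\epsilon)t})$ and $\rho(f_{(1+\epsilon)t})$.
2. For each $K$,
$$\sup\{q_n^2|\tau(g_{\kappa t})-\tau(f_t)|:\ |\rho(f_t)-\alpha|\le Kq_n^{-2}\}\longrightarrow0.$$
3. If $\alpha$ has bounded type, then $(\tau(g_{\kappa t})-\alpha)/(\tau(f_t)-\alpha)\to1$ as $t\to0$.

**Corollary.** For monotone critical families, the Hausdorff dimension of $\{t:\rho(f_t)\in R\setminus\mathbb Q\}$ depends only on $d$ and $R$.

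Jensen, Bak and Bohr [JBB] observed this universality numerically, with value about $0.87$ for $d=3$. It is a short consequence of rigidity, but I have not found a proof in the literature.

**Theorem D (self-similarity).** Let $\alpha$ be a quadratic irrational and $r$ an even eventual period of its continued fraction. Let $\Lambda=(q_n\alpha-p_n)^2/(q_{n+r}\alpha-p_{n+r})^2$ for large $n$. There are $\delta>\Lambda$ and a continuous map $T:\overline{\mathbb H}\to\overline{\mathbb H}$, depending only on $\alpha,r,d$, with the following properties. The map $T$ is holomorphic in $\mathbb H$, $T(\mathbb R)\not\subset\mathbb R$, and $T(\delta\omega)=\Lambda T(\omega)$. For every monotone critical family of order $d$ with $\rho(f_0)=\alpha$, there is $\kappa>0$ such that
$$\Lambda^j\big(\tau(f_{\delta^{-j}t})-\alpha\big)\longrightarrow T(\kappa t)$$
locally uniformly on $\mathbb R$. For $f_t=f+t$, the convergence $\Lambda^j(\tau_f(\delta^{-j}\omega)-\alpha)\to T(\kappa\omega)$ holds locally uniformly on $\overline{\mathbb H}$.

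**Theorem E (diffeomorphisms).** Consider a monotone family of diffeomorphisms, and let $p/q,\alpha\in R$.

1. There are $C$ and $\vartheta>1$ such that $\operatorname{size}\mathcal B_{p/q}\le Cq^{-2}\exp(-\vartheta^{N}/C)$, where $N$ is the length of the continued fraction of $p/q$. In particular, the size is $o(q^{-2})$ as $p/q$ tends to any irrational number.
2. If $\alpha$ is Diophantine of exponent $\sigma\ge2$, meaning $\inf q^\sigma|\alpha-p/q|>0$, then for some $C$,
$$\operatorname{size}\mathcal B_{p/q}\le Cq^{-2}\exp\big(-|\alpha-p/q|^{-1/\sigma}/C\big).$$
3. Suppose no bubble is a point, and let $\phi$ be increasing with $\phi(0+)=0$. For a residual set of $\alpha$ there are fractions $p/q\to\alpha$ with $\operatorname{size}\mathcal B_{p/q}>q^{-2}\phi(|\alpha-p/q|)$.

Thus the bound of [GG] holds with every $\xi$ at all Diophantine numbers. For families as in (3), it fails with every $\xi$ at generic Liouville numbers.

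The proofs describe $\tau$ by a Dirichlet principle, so that only upper bounds on energy are needed. Hyperbolicity of renormalization is not used. Theorems C and D rely on the following result.

**Rigidity theorem** ([KT], building on [dFdM]; see also [GMM, Theorem A]). *Two critical circle maps of the same order and the same irrational rotation number are conjugate by a $C^1$ diffeomorphism.*

We also use that such maps are topologically conjugate to rotations [Y1], and the classical fact that $\rho$ is strictly increasing at irrational values in a monotone family.

## 2. Two distortion estimates

Parameters range over a compact interval. Constants $C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, never depend on $p/q$ or on the parameter.

For $x_1<x_2<x_3<x_4$ put
$$\operatorname{Cr}=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}.$$

**Cross-ratio inequality** [S]. *If $f$ is critical and the intervals $f^j[x_1,x_4]$, $0\le j<k$, cover each point of the circle at most $m$ times, then $f^k$ multiplies $\operatorname{Cr}$ by at most $C^m$.*

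The constant is uniform in a family, because $f_t=f_{t_0}\circ\phi_t+\mathrm{const}$ for an analytic family of diffeomorphisms $\phi_t$.

Let $a<a'<a''$ be consecutive lifted points of a cycle of period $q$. Apply the inequality to $(a,a+\epsilon,a',a'')$ with $k=q$, and let $\epsilon\to0$. This gives
$$\text{every cycle has multiplier at most }C.\tag{1}$$

For an interval $I$, let $D_\theta(I)$ be the union of its interior and the set of nonreal points from which $I$ is seen under an angle greater than $\theta$. Thus $D_{\pi/2}(I)$ is the disc with diameter $I$. These lenses are the hyperbolic neighbourhoods of $I$ in $\mathbb C\setminus(\mathbb R\setminus\operatorname{int}I)$. The next lemma is a form of the almost-Schwarz lemma of [dFdM, II].

**Lemma 1.** Let $\psi$ be holomorphic and real-symmetric on a disc $\Omega$ centred on $\mathbb R$, with $\operatorname{Re}\psi'>0$. Suppose $\mathcal L(z,w)=\log\frac{\psi(z)-\psi(w)}{z-w}$ satisfies $|\mathcal L_{zw}|\le\eta$. If $\pi/3\le\theta\le\pi/2$ and $\overline{D_\theta(I)}\subset\Omega$, then $\psi(D_\theta(I))\subset D_{\theta-\eta|I|^2}(\psi I)$.

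*Proof.* Let $I=[a,b]$ and $z\in D_\theta(I)\cap\mathbb H$. The viewing angle changes by
$$\operatorname{Im}\big(\mathcal L(z,b)-\mathcal L(z,a)\big)=\operatorname{Im}\int_{\operatorname{Re}z}^z\int_a^b\mathcal L_{zw}.$$
Its absolute value is at most $\eta|I|\operatorname{Im}z\le\eta|I|^2$. ∎

Near the critical point, $f=\psi^d+\mathrm{const}$ with $\psi$ a diffeomorphism. By the Schwarz lemma, the $d$-th root loses no angle on intervals avoiding $0$. Hence, if $I$ is short and contains no critical point,
$$\text{a branch of }f^{-1}\text{ maps }D_\theta(fI)\text{ univalently into }D_{\theta-C|I|^2}(I).\tag{2}$$

## 3. Tori

### 3.1. The Dirichlet form

Let $\Gamma\subset\mathbb R^2$ be a lattice of covolume one, with coordinates $(k,l)$, identified with the deck group of a complex torus. For $\chi=\chi_1k+\chi_2l$, consider real functions $u$ on the universal cover with $u\circ\gamma=u+\chi(\gamma)$. Let $Q(\chi)$ be the least energy $\int|\nabla u|^2$ over the torus. The minimizer is linear in a flat coordinate, so
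$$Q(\chi)=|\chi_1-\chi_2\tau|^2/\operatorname{Im}\tau$$
for a unique $\tau\in\mathbb H$, the modulus of the torus. These forms all have determinant one, and two such forms with $Q'\le Q$ are equal. Therefore
$$\limsup Q_n(\chi)\le Q(\chi)\text{ for all }\chi\quad\Longrightarrow\quad\tau_n\to\tau.\tag{3}$$

We glue half-discs along their diameters by relations $\phi_1(x)=\phi_2(x')$, where the $\phi_j$ are analytic homeomorphisms vanishing at the centres, with local degrees $d_j$. The charts $\phi_j^{2/(d_1+d_2)}$ define the complex structure. Call the glued point *singular* if $d_1d_2>1$.

Points have zero capacity. So $Q$ is an infimum over smooth functions that are constant near the singular points. Conversely, continuous functions that are Lipschitz on each glued piece are admissible competitors.

This defines Arnold's torus for critical $f$. The map $x+y\omega_0\mapsto x+y\omega$ respects the gluing and has Beltrami coefficient $(\omega_0-\omega)/(\omega-\bar\omega_0)$. By the Ahlfors–Bers theorem, $\tau_f$ is holomorphic.

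### 3.2. The boundary torus

We treat circle maps and their renormalization limits together. An *action* consists of a lattice $\Gamma$ as above, a number $\rho$, and an action of $\Gamma$ on an open interval $\mathcal I$ by increasing homeomorphisms, such that:

- $\gamma$ is analytic if $k(\gamma)>0$;
- $\gamma>\mathrm{id}$ if $\rho(\gamma):=k\rho+l>0$.

A circle map gives the action $(k,l)\mapsto f^k+l$ of $\mathbb Z^2$. Elements with $\rho(\gamma)=0$ have relatively compact orbits, hence fixed points. So the homeomorphisms determine $\rho$.

If $\gamma\mapsto\rho(\gamma)$ has a nontrivial kernel, let $P$ be its generator with $k(P)>0$. Complete it to a basis $(P,B)$ with $k(B)>0$ and $\rho(B)>0$. The action is *hyperbolic* if $P$ exists and every fixed point $a$ of $P$ has multiplier $\lambda_a\ne1$. The fixed points are then alternately attracting and repelling.

For each fixed point $a$ we define a function $h_a$ and a height $m_a$. If $\lambda_a\ne0$, let $\varphi_a$ be the linearizing coordinate with $\varphi_a'(a)=1$, and put
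$$h_a=\frac{\log|\varphi_a|}{\log\lambda_a},\qquad m_a=\frac{\pi}{|\log\lambda_a|}.$$
If $\lambda_a=0$ and $P$ has local degree $D$ at $a$, put
$$h_a(x)=\log_D\lim_{j\to\infty}D^{-j}\log\frac1{|P^jx-a|},\qquad m_a=0.$$
In both cases $h_a\circ P=h_a+1$. This relation extends $h_a$ to a homeomorphism from each adjacent gap onto $\mathbb R$. If $a$ is attracting, $h_a$ is analytic. If $a$ is repelling, its two inverse branches are analytic.

Take strips $S_a=\{0\le\operatorname{Im}z\le m_a\}$. For consecutive fixed points $a<a'$ and $x\in(a,a')$, glue $h_a(x)+im_a\in S_a$ to $h_{a'}(x)\in S_{a'}$. We say that this point is *labelled* by $x$.

An element $\gamma$ with $k(\gamma)>0$ commutes with $P$ and is an analytic factor of a high power of $P$. So it is a local diffeomorphism at $a$ unless $\lambda_a=0$. In all cases $\lambda_{\gamma a}=\lambda_a$ and $h_{\gamma a}\circ\gamma-h_a$ is constant. Thus $\Gamma$ acts on the glued surface by translations between strips. The quotient is a torus, built from the fixed points in $J=[a_0,Ba_0]$, where $a_0$ is any repelling point. For diffeomorphisms this is the torus of [G1, BG].

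**From now on, $\tau$ of an action denotes the modulus of this torus if the action is hyperbolic, and $\rho$ otherwise.** For diffeomorphisms this agrees with §1 by [BG]. For critical maps we prove the agreement in §5.

The construction gives the following.

**Invariance.** Suppose two actions are conjugate by an increasing homeomorphism that is an analytic diffeomorphism on an open set meeting every orbit. Suppose their lattices correspond by a matrix in $SL_2(\mathbb R)$ that matches the elements $P$, if these exist. Then $\tau$ and $\rho$ change by the same Möbius map.

For a hyperbolic circle map with $\rho=p/q$, take $\chi=pk+ql$, so that $\chi(P)=0$ and $\chi(B)=1$. Use the function that increases linearly by 1 across each strip of one cycle and is constant on the other strips. As in [BG], we obtain
$$|q\tau-p|^2/\operatorname{Im}\tau\le|\log\lambda|/\pi\tag{4}$$
for each multiplier $\lambda$. Applied to a repelling cycle, (1) and (4) give
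$$\operatorname{size}\mathcal B_{p/q}\le Cq^{-2}.\tag{5}$$

**Lemma 2.** If $f$ is hyperbolic with no superattracting cycle, then $\tau_f(i\epsilon)\to\tau(f)$ as $\epsilon\downarrow0$.

*Proof.* Take a smooth competitor $u$ for $Q(\chi)$ on the boundary torus, constant near the singular points. Its value $v(x)$ at the point labelled $x$ is locally Lipschitz off the periodic points, and $v\circ\gamma=v+\chi(\gamma)$.

Exponentiation identifies $S_a$ with a half-plane. After even reflection, $u$ becomes a function $u_a$ on $\mathbb C^*$ with
$$u_a(\varphi_a(x))=v(x),\qquad u_{f(a)}(f'(a)\zeta)=u_a(\zeta)+\chi_1,\qquad|\nabla u_a|\lesssim1/|\zeta|.$$
Precompose each $u_a$ with $x+iy\mapsto x+i\max(|y|-\eta|x|,0)$. This preserves the relations and changes the energy by $o(1)$ as $\eta\to0$. So we may assume that $u_a(\zeta)=u_a(\operatorname{Re}\zeta)$ in a double sector about $\mathbb R$.

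Since no multiplier is 1, there are real numbers $b_a=b_{a+1}$ with $b_{f(a)}+1=f'(a)b_a$. Near $a$ put $\zeta_a(x+iy)=\varphi_a(x)+i(y+\epsilon b_a)$. Then
$$\zeta_{f(a)}(f(x)+i\epsilon)=f'(a)\zeta_a(x).$$
Fix a small $r>0$. On the strip $0\le y\le\epsilon$, define $u^\epsilon=u_a\circ\zeta_a$ where $|x-a|<r$, and $u^\epsilon=v(x)$ elsewhere. The two formulas agree for $C\epsilon<|x-a|<r$. Hence $u^\epsilon$ is a competitor on Arnold's torus for small $\epsilon$.

Along an orbit $a_j=f^j(a)$ put $D_j=Df^j(a)$ and $\beta_j=b_{a_j}/D_j$. Then $\beta_{j-1}-\beta_j=1/D_j$ and $\beta_{j+q}=\beta_j/\lambda_a$. The map $\zeta_{a_j}/D_j$ is injective and $(1+O(r))$-quasiconformal, with image in the band $\epsilon\beta_j\le\operatorname{Im}\zeta\le\epsilon\beta_{j-1}$. For $1\le j\le q$ these bands tile a fundamental domain of $\zeta\mapsto\lambda_a\zeta$ in a half-plane.

So the energy of $u^\epsilon$ is at most $1+O(r)$ times that of $u$, plus $O_r(\epsilon)$. Apply (3). ∎

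### 3.3. Continuity

The new difficulty for critical maps is the collapse of a strip at a superattracting parameter.

**Lemma 3.** Let increasing analytic maps $P_n$ converge to $P$ in a complex neighbourhood of a fixed point $a$ with $P'(a)\ne1$. Let $h_n$ be the function $h_{a_n}$ of the nearby fixed point $a_n$ of $P_n$. If $P'(a)=0$, assume that $P$ has local degree $d$ at $a$ and that $P_n$ has a real critical point $c_n\to a$ of local degree $d$.

After passing to a subsequence and adding constants, $h_n\to\Theta\circ h_a$ locally uniformly on a punctured real neighbourhood of $a$. The derivatives are locally bounded and converge almost everywhere. Here $\Theta$ is a piecewise smooth bi-Lipschitz homeomorphism commuting with $x+1$, and $\Theta=\mathrm{id}$ if $P'(a)\ne0$.

*Proof.* If $P'(a)\ne0$, the linearizing coordinates converge. Otherwise translate the fixed points to $0$ and put $L=-\log|c_n|\to\infty$. By Hurwitz's theorem, $P_n'/(x-c_n)^{d-1}$ converges to a function that does not vanish at $0$. So $P_n(x)=C_n((x-c_n)^d+c_n^d)(1+O(x))$ with $C_n\asymp1$.

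On either side of $0$, in the coordinate $y=-\log|x|$, the map $P_n$ becomes a map $\Pi_n$ with
$$\Pi_n(y)=y+(d-1)\min(y,L)+O(1),$$
$$\Pi_n'(y)=\begin{cases}d+O(e^{-y}+e^{y-L}),&y\le L,\\ 1+O(e^{L-y}),&y\ge L.\end{cases}$$
Let $\Pi$ be the limit map and $Y=\lim d^{-j}\Pi^j$, so that $h_a=\log_dY$. If $L=\infty$ for all $n$, these estimates give $h_n\to h_a$ in $C^1$.

Assume $L<\infty$. The multiplier satisfies $|\log\lambda_n|=(d-1)L+O(1)$. For $y\ge L$, the function $E_n=-\log|\varphi_{a_n}|$ satisfies $E_n=y+O(1)$ and $E_n'=1+O(e^{L-y})$.

Let $y$ range over a compact set of large values, put $y_j=\Pi_n^j(y)$, and let $k$ be the first index with $y_k\ge L$. Since $y_{j+1}=dy_j+O(1)$ for $j<k$, we have $d^{-k}y_k\to Y(y)$ uniformly and $1\le y_k/L\le d+o(1)$. Therefore
$$h_n=\frac{E_n(y_k)}{|\log\lambda_n|}-k=\frac{d^kY(y)}{(d-1)L}-k+o(1).$$

Write $\log_dL=N_n+\theta_n$ with $N_n\in\mathbb Z$, and pass to a subsequence with $\theta_n\to\theta\in[0,1]$. Define $\Theta_0(s)=d^s/(d-1)$ on $[0,1]$ and $\Theta_0(s+1)=\Theta_0(s)+1$. The last display says that $h_n+N_n\to\Theta_0(h_a-\theta)$. The constants are the same on both sides of $0$.

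Finally,
$$\frac{dh_n}{dy}=E_n'(y_k)\,\frac{d^k}{|\log\lambda_n|}\prod_{j<k}\frac{\Pi_n'(y_j)}d.$$
This is bounded because the errors in $\Pi_n'$ are summable along the orbit. If $h_a-\theta\notin\mathbb Z$, then $y_k-L$ and $L-y_{k-1}$ tend to infinity, and each of the three factors converges. ∎

We say that actions *converge* if their lattices and numbers $\rho$ converge, and each $\gamma$ with limiting $k(\gamma)>0$ converges uniformly on a complex neighbourhood of each compact subset of $\mathcal I$.

**Lemma 4.** Suppose actions converge to a hyperbolic action, and the hypothesis of Lemma 3 holds at its superattracting points in $J$. Then $\tau_n\to\tau$.

*Proof.* For large $n$ the actions are hyperbolic, with corresponding fixed points and converging heights. It suffices to argue along a subsequence as in Lemma 3. Reparametrize the limit strips of height zero by $\Theta$, which does not change the torus.

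Consider the gluing maps from repelling strips to attracting ones. They converge uniformly, with bounded derivatives converging almost everywhere. This includes the gluing at the end of $J$, because $B$ is a local diffeomorphism at $a_0$.

Take a smooth competitor on the limit torus, constant near the singular points. Transfer it to the $n$-th strips by vertical rescaling. Where the limit height is zero, extend it independently of the height; this costs energy $o(1)$.

The resulting mismatches along the seams, read on the repelling strips, are 1-periodic. They tend to zero uniformly and, by dominated convergence, in $W^{1,2}$. Remove them by linear interpolation across the repelling strips. The energies converge, and (3) applies. ∎

**Proposition 5.** In a monotone critical family, $t\mapsto\tau(f_t)$ is continuous.

*Proof.* Let $t_n\to t_0$. By (4), (5) and Lemma 4, only the following case remains. The map $f_{t_0}$ has rotation number $p/q$ and a parabolic cycle. The $f_{t_n}$ are hyperbolic with the same rotation number, and their multipliers stay away from 1. As in [BG], we show that the torus twists without bound. By symmetry assume $t_n>t_0$.

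The fixed points of $P_n=f_{t_n}^q-p$ correspond to the non-parabolic fixed points of $P=f_{t_0}^q-p$. Since $P_n>P$, every gap that contains a parabolic point of $P$ has its repelling end on the left.

Normalize the functions $h_a$ as in Lemma 3. Let $a$ be attracting, and consider a fundamental interval of definite length near an adjacent repelling point. Follow it until it reaches a fixed neighbourhood of $a$. Its iterates have disjoint interiors. All but boundedly many lie near parabolic points, where $\log P_n'$ is uniformly Lipschitz. Each such passage begins with an interval of definite length, so by Denjoy's distortion argument it has bounded derivative.

Thus $h_a$ is uniformly Lipschitz on the initial interval. Its values there are bounded if the gap contains no parabolic point, and tend to $-\infty$ otherwise.

Put $u=\operatorname{Re}z+\mathrm{const}$ on each attracting strip. Choose the constants from left to right so that the two induced boundary functions on each repelling strip differ by $O(1)$, and interpolate linearly there. The energy is bounded. The periods satisfy $\chi(P)=1$ and $\chi(B)\to+\infty$, since all the unbounded contributions have the same sign.

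Hence $q\chi_1-p\chi_2=1$ and $|\chi_2|\to\infty$. Since $|\tau_n-\chi_1/\chi_2|\le Q_n(\chi)/\chi_2^2$, we get $\tau_n\to p/q$. ∎

## 4. Compactness of renormalized families

Fix a monotone critical family and an integer $K\ge1$. For $p/q\in R$ with $q$ large, consider the *window*
$$W=[t_-,t_+]=\{t:|\rho(f_t)-p/q|\le Kq^{-2}\}.$$
We need bounds that hold throughout $W$, including at rational parameters. We adapt the Herman–Świątek argument. Constants may depend on $K$ and on a further integer $N$.

For $j\in\mathbb Z$, let $\gamma_j=f^k+l$ be the element with $1\le k\le q$ and $kp+lq=j$. Then $|q\rho(\gamma_j)-j|\le K$ on $W$. Put
$$G=\gamma_0=f^q-p,\qquad A=\gamma_{2K},\qquad\Delta(x)=A^2x-x,\qquad\frac1\ell=\int_0^1\frac{dx}{\Delta(x)^2}.$$
We have $K\le q\rho(A)\le3K$. Call $x$ and $y$ *$N$-close* if $A^{-N}x\le y\le A^Nx$. For all $x,y$ the following two facts hold.

**(F1)** Only boundedly many $\gamma$ with $0\le k(\gamma)\le Nq$ make $\gamma x$ $N$-close to $y$. Indeed, their numbers $\rho(\gamma)$ differ by at most $2N\rho(A)$. So $kp+lq$ takes boundedly many values, and each value determines $k$ modulo $q$.

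**(F2)** Some $\gamma_jx$ is 2-close to $y$. Indeed, $q\rho(\gamma_{j+1})-q\rho(\gamma_j)<2K$, so $\gamma_{j+1}<A^2\gamma_j$. Take the largest $j$ with $\gamma_jx\le y$.

Write $x_j=f^j(x)$ and $\Delta_j=\Delta(x_j)$.

**Lemma 6.** If $x,y$ are $N$-close, then $\Delta(x)\asymp\Delta(y)$. For $t\in W$ we have $A_{t_-}\le A_t\le A_{t_-}^{13}$, so $\Delta$ and $\ell$ vary by bounded factors over $W$. For $q\le k\le Nq$,
$$\sum_{j=1}^k\Delta_j\asymp1,\qquad\sum_{j=1}^k\Delta_j^{-1}\asymp\ell^{-1}.\tag{6}$$
Moreover $\ell\lesssim q^{-2}$, and $\ell/\Delta(c)\to0$ as $q\to\infty$.

*Proof.* Let $y$ minimize $Ay-y$. Then $\operatorname{Cr}(A^{-1}y,y,Ay,A^2y)\ge1/4$. Given $x$, choose $j$ so that $\gamma_jA^{10}x$ is 2-close to $y$. Put $z_m=(\gamma_jA^{10-m})^{-1}y=A^mz_0$, so that $z_0$ is 2-close to $x$.

For $|m|\le10$, (F1) and the cross-ratio inequality give $\operatorname{Cr}(z_{m-1},z_m,z_{m+1},z_{m+2})\gtrsim1$. So the intervals $[z_m,z_{m+1}]$ have comparable lengths. If $x'$ is 1-close to $x$, then $[x',A^2x']$ contains one of them and lies in three of them. This proves the first claim for $N=1$, and hence for all $N$.

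Let $A^*=\gamma_{-2K}$. Monotonicity in $t$ and comparison of rotation numbers give
$$A_t\le A_{t_+}<(A^*_{t_+})^{-4}\le(A^*_{t_-})^{-4}<A_{t_-}^{13}.$$

By (F1) and (F2), the intervals $[A^{-2}x_j,A^2x_j]$ cover the circle with bounded multiplicity. This gives (6), and Cauchy–Schwarz gives $\ell\lesssim q^{-2}$. Finally $\ell\lesssim\Delta(fc)\asymp\Delta(c)^d$, so $\ell/\Delta(c)\lesssim\ell^{1-1/d}\to0$. ∎

**Lemma 7.** There is $\varepsilon_0>0$ such that the following hold for $t\in W$, $x\in\mathbb R$ and $0\le k\le Nq$.

(a) On the disc $|z-x|<\varepsilon_0\Delta_0$, the map $f^k$ is holomorphic and $|Df^k|\lesssim\Delta_k/\Delta_0$.

(b) With the product taken over the boundedly many $j<k$ for which $x_j$ is 4-close to a critical point,
$$Df^k(x)\asymp\frac{\Delta_k}{\Delta_0}\prod_j\left(\frac{\operatorname{dist}(x_j,c+\mathbb Z)}{\Delta(c)}\right)^{d-1}.$$

(c) For complex $t',z$ with $|t'-t|<\varepsilon_0\ell$ and $|z-x|<\varepsilon_0\Delta_0$, the function $f_{t'}^k(z)$ is holomorphic and $|f_{t'}^k(z)-x_k|\lesssim\Delta_k$.

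(d) If $k\ge q$, then $\partial_tf^k(x)\gtrsim Df^k(x)\,\Delta_0/\ell$. Moreover $|W|\lesssim\ell$.

*Proof.* Put $I_j=[A^{-4}x_j,A^4x_j]$. Call $j$ *exceptional* if $I_j$ contains a critical point or $|I_j|>r_0$. By (F1) and (6), boundedly many indices are exceptional, and the others satisfy $\sum|I_j|^2\lesssim r_0$.

Fix $r_0$ small. If $m,\dots,j-1$ are not exceptional, (2) shows that the inverse of $f^{j-m}:I_m\to I_j$ extends univalently to $D_{\pi/2}(I_j)$. By Lemma 6, $[x_j,A^2x_j]$ lies well inside $I_j$. By Koebe's theorem, $f^{j-m}$ is univalent on a disc about $x_m$ of radius $\asymp\Delta_m$, with $|Df^{j-m}|\asymp\Delta_j/\Delta_m$.

At an exceptional step use
$$|f'(z)|\asymp\operatorname{dist}(z,c+\mathbb Z)^{d-1},\qquad\frac{\Delta_{j+1}}{\Delta_j}\asymp\max\big(\Delta_j,\operatorname{dist}(x_j,c+\mathbb Z)\big)^{d-1}.$$
The distance is $\gtrsim\Delta_j$ if $I_j$ contains no critical point. Otherwise it is $\lesssim\Delta_j\asymp\Delta(c)$. Composing boundedly many maps of these two kinds proves (a) and (b).

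For (c), let $z_j=f_{t'}^j(z)$, with $|t'-t|<\varepsilon\ell$ and $|z-x|<\varepsilon\Delta_0$. Then
$$z_j-f_t^j(z)=\sum_{m=1}^j\Big(f_t^{j-m}(z_m)-f_t^{j-m}(f_tz_{m-1})\Big),$$
and $|z_m-f_tz_{m-1}|\lesssim\varepsilon\ell\lesssim\varepsilon\Delta_m$. Suppose the earlier $z_m$ lie in the discs of (a) with halved radius. Then the sum is $\lesssim\varepsilon\ell\,\Delta_j\sum\Delta_m^{-1}\lesssim\varepsilon\Delta_j$. Hence $|z_j-x_j|\lesssim\varepsilon\Delta_j$, and for small $\varepsilon$ the induction closes.

For (d), the chain rule and (a) give
$$\partial_tf^k(x)=\sum_{j=1}^k\partial_tf(x_{j-1})\,Df^{k-j}(x_j)\gtrsim Df^k(x)\sum_{j=1}^k\frac{\Delta_0}{\Delta_j},$$
and (6) applies. Take $k=q$ and integrate over $[x,A_{t_+}^2x]\times W$. The left side is $\lesssim\Delta_0^2$, since $|G-\mathrm{id}|\lesssim\Delta$. The right side is $\gtrsim\Delta_0^2|W|/\ell$. ∎

Now take a sequence of fractions with $q\to\infty$, indexed by $n$. Choose a base parameter $t^0$ in each window, and let $c,\Delta,\ell$ refer to it. Rescale by
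$$x=c+\Delta(c)X,\qquad t=t^0+\ell s,\qquad(\hat k,\hat l)=(k/q,\;kp+lq).$$
By invariance, $\rho$ and $\tau$ become $\hat\rho_n=q^2(\rho-p/q)$ and $\hat\tau_n=q^2(\tau-p/q)$.

**Proposition 8.** Along a subsequence the following hold.

1. The windows converge to a nondegenerate compact interval $W_\infty$. There is an analytic family of actions on an interval $\mathcal I\ni0$, parametrized by $W_\infty$, such that the rescaled actions at $s_n$ converge to the action at $s$ whenever $s_n\to s$.
2. In the limit, if $\hat k(\gamma)>0$, then $\partial_s\gamma\ge0$ and $\gamma$ has local degree at least $d$ at $0$. If $\gamma=G$ or $\hat k(\gamma)>1$, then $\partial_s\gamma>0$ wherever $\gamma'>0$.
3. Let $s_n\to s$. If the limit action at $s$ is hyperbolic, or if $\max\Delta\to0$, then $\hat\tau_n(s_n)$ converges to $\tau$ of the limit action.

*Proof.* The rescaled lattice has basis $\gamma_0=(1,0)$, $\gamma_1=(\hat k,1)$ with $0<\hat k\le1$. By Lemmas 6 and 7 we may assume that the lattices, the windows and all the points $A_{t^0}^m(c)$ converge. Let $\mathcal I$ be the convex hull of the limits of these points. It is open.

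By Lemma 7(c) and Montel's theorem, we may assume that every $\gamma$ with limiting $\hat k>0$ converges holomorphically near each compact subset of $\mathcal I\times W_\infty$. The limits are nondecreasing and move points by a bounded number of $A$-steps. So they are commuting analytic homeomorphisms of $\mathcal I$, and they generate an action of the lattice.

Suppose $\hat\rho_n(s_n)\to\hat\rho$ and $\hat k\hat\rho+\hat l>0$. Then a fixed power of $\gamma$ eventually exceeds $A^2$, so $\gamma>\mathrm{id}$ in the limit. Thus $\hat\rho$ is the number of the limit action, and it does not depend on the sequence $s_n$. It equals $\pm K$ at the ends of $W_\infty$, so that interval is nondegenerate. This proves (1).

Part (2) follows from Lemma 7(d) and from $c_t-c=O(\ell)=o(\Delta(c))$.

For (3) we first prove a claim.

*Claim. If the limit map $P$ has a repelling fixed point $a_0$, then $P'(X)\asymp|X-c_*|^{d-1}$ on $J=[a_0,Ba_0]$ for some $c_*\in J$. The same holds uniformly for $P_n$.*

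Indeed, for large $n$ the point $a_0$ persists as a repelling point of period $k=k(P)\lesssim q$. Its multiplier exceeds 1, so by Lemma 7(b) its cycle stays at distance $\gtrsim\Delta(c)$ from $c+\mathbb Z$. The $k$ arcs $f^j(J_n)$, $0\le j<k$, tile the circle. One of them contains $c$, and the others are at distance $\gtrsim\Delta(c)$ from it. Apply Lemma 7(b) to the iterate that takes $J_n$ to that arc, and then to $f^k$. This gives the estimate for $P_n$, and it passes to the limit.

The hyperbolic case of (3) now follows from Lemma 4.

Suppose the limit is not hyperbolic and $\max\Delta\to0$. We must show that $\hat\tau_n-\hat\rho_n\to0$, and we may assume the $n$-th actions are hyperbolic. If their periods $k$ satisfy $k/q\to\infty$, use (5). Otherwise we may assume that $P$ is a fixed lattice element. If some multiplier tends to 1, use (4). In the remaining case the limit map $P$ has a repelling fixed point, and we derive a contradiction.

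The Schwarzian derivative $Sf$ is bounded above off the critical points. Hence, on compact sets of the rescaled coordinate,
$$\Delta(c)^2\,Sf^k(x)\le C\Delta(c)^2\sum_{j<k}Df^j(x)^2\lesssim\sum_{j<k}\Delta_j^2\lesssim\max\Delta\to0.$$
So $SP\le0$, and $w=(P')^{-1/2}$ is convex on each side of $c_*$ in $J$. It is less than 1 at the ends of $J$ and infinite at $c_*$. Thus $P'-1$ has exactly two zeros in $J$, both simple.

By Rolle's theorem, $P-\mathrm{id}$ has at most three zeros in $J$, counted with multiplicity. Two are the repelling endpoints, so no fixed point is parabolic. The limit is therefore hyperbolic, a contradiction. ∎

When the fractions are the convergents of an irrational $\rho(f_{t^0})$, the condition $\max\Delta\to0$ holds by [Y1].

## 5. Proofs of Theorems A and B

**Theorem B.** The upper bound is (5). For the lower bound, take any sequence of fractions with $q\to\infty$ and pass to a limit as in Proposition 8, with $K=1$.

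The function $s\mapsto G_s(0)$ changes sign on $W_\infty$. At a zero, the point $0$ is a superattracting fixed point. So $G_s$ has an attracting fixed point for all $s$ in an open interval.

At a parabolic fixed point we have $\partial_sG>0$. The fixed-point locus is there a graph $s=s(X)$, whose critical points are the parabolic points. By Sard's theorem, parabolic parameters have measure zero.

Hence some $s$ is hyperbolic with $P=G$. By Proposition 8(3), $q^2\operatorname{Im}\tau$ has a positive limit at that parameter, and $\rho=p/q$ there for large $n$. The same argument in the original family shows that each individual bubble meets $\mathbb H$. The uniform lower bound follows by contradiction. ∎

The persistence of the attracting point also shows that $\{t:\rho(f_t)=p/q\}$ fills a definite proportion of $W$. A parameter with irrational rotation number lies in the windows of all its convergents, and these shrink. By the Lebesgue density theorem such parameters have measure zero, as was proved in [S].

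**Theorem A.** In the family $f+t$, superattracting parameters are countable, since $(f+t)^q(c)$ is strictly increasing in $t$. Parabolic and irrational parameters have measure zero. By Lemma 2, $\tau_f(t+i\epsilon)\to\tau(f+t)$ for almost every $t$.

The bounded holomorphic function $1/(\tau_f+i)$ is therefore the Poisson integral of $1/(\tau(f+t)+i)$. The latter is continuous by Proposition 5, and it does not vanish. So $\tau_f$ extends continuously to $\overline{\mathbb H}$, with boundary values $\tau(f+t)$. The two definitions of $\tau(f)$ agree, and the theorem follows. ∎

## 6. Universality

The measure in the next lemma is due to Goncharuk and Yampolsky [GY], who used it to study Arnold tongues. We include a short proof.

**Lemma 9.** Let $f$ be critical with irrational rotation number. Consider the signed measures $\nu$ on the circle that annihilate $\xi\circ f-f'\xi$ for every continuous $\xi$. They form a line, spanned by a probability measure of full support.

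*Proof.* For smooth periodic $\xi$ and continuous periodic $w$, we have uniformly
$$(\mathrm{id}+t\xi)^{-1}\circ\big(f+tw+o(t)\big)\circ(\mathrm{id}+t\xi)=f+t(w+f'\xi-\xi\circ f)+o(t).\tag{7}$$
If there were no nonzero $\nu$, the Hahn–Banach theorem would give $\xi$ with $1+f'\xi-\xi\circ f<0$. Then $\rho(f+t)\le\rho(f)$ for small $t>0$, which is false.

The condition on $\nu$ reads $f_*\nu=f'\nu$. It passes to the positive and negative parts. Let $\nu$ be a probability solution and $\mu=f_*\nu$. Iterating the identity gives $\mu(E)\le\sup_EDf^k\cdot\mu(f^kE)$.

Work in the window of a convergent, and put $E(x)=[A^{-3}x,A^3x]$. By (F2) and Lemma 7(a), for all $x,y$,
$$\Delta(x)\,\mu[A^{-1}x,Ax]\lesssim\Delta(y)\,\mu(E(y)).$$
So the numbers $\Delta(x)\mu(E(x))$ are all comparable. By Fubini's theorem, $\int_0^1\mu(E(x))\Delta(x)^{-1}dx\asymp1$. Hence
$$\mu(E(x))\asymp\ell/\Delta(x).$$
This holds for every convergent of large index, and $\max\Delta\to0$. So every probability solution has full support, and any two are mutually absolutely continuous. Consequently no solution has both a positive and a negative part, and the solutions form a line. ∎

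**Proof of Theorem C.** *Part 1.* By rigidity there is a $C^1$ diffeomorphism $H$ with $Hf_0=g_0H$. Then
$$f_t=f_0+tv+o(t),\qquad H^{-1}g_tH=f_0+tw+o(t),$$
with $v,w$ continuous and positive. Put $\kappa=\int v\,d\nu\big/\int w\,d\nu$.

By Lemma 9 and the Hahn–Banach theorem, $\kappa w-v$ is within $\frac\epsilon2\min v$ of $\xi\circ f_0-f_0'\xi$ for some smooth $\xi$. Let $H_t=H\circ(\mathrm{id}+t\xi)$. By (7), for small $|t|$,
$$H_t^{-1}g_{\kappa t}H_t\ \text{ lies between }\ f_{(1-\epsilon)t}\ \text{ and }\ f_{(1+\epsilon)t}.\tag{8}$$
The same then holds for all positive iterates. This proves (1).

*Part 2.* Take $K$ to be an integer, and let $|\rho(f_{t_n})-\alpha|\le Kq_n^{-2}$. Apply Proposition 8 to both families, with the fractions $p_n/q_n$, window constant $K+2$ and base parameter $0$. We may assume $t_n/\ell\to s$, where $\ell$ refers to $f$. The point $s$ is interior to $W_\infty$. By (1), $\kappa t_n$ lies in the window of $g$, so we may assume that the rescaled actions of $g_{\kappa t_n}$ converge too.

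Fix a small $\epsilon$. The map $H$ is $C^1$, and it sends the critical point and the unit of length of $f_0$ to those of $g_0$. Also $t_n=O(\ell)=o(\Delta(c))$. So in the rescaled coordinates, $H$ and $H_{t_n}$ converge to the identity. In particular, the two limit intervals $\mathcal I$ coincide.

By (8), each element with $\hat k>0$ of the limit action of $g$ lies between the corresponding elements of the limit actions of $f$ at $(1\pm\epsilon)s$. Let $\epsilon\to0$. The limit action of $g$ equals that of $f$ at $s$. Proposition 8(3) now gives $q_n^2|\tau(g_{\kappa t_n})-\tau(f_{t_n})|\to0$.

*Part 3.* Choose $n$ with $q_{n+1}^{-2}<|\rho(f_t)-\alpha|\le q_n^{-2}$. Since $q_{n+1}\asymp q_n$, part (2) gives $\tau(g_{\kappa t})-\tau(f_t)=o(|\rho(f_t)-\alpha|)$.

It remains to see that $|\tau(f_t)-\alpha|\gtrsim|\rho(f_t)-\alpha|$. This is clear if $\rho(f_t)$ is irrational. If $\rho(f_t)=p/q$, then $\tau(f_t)$ lies in a disc tangent at $p/q$ of diameter $Cq^{-2}\lesssim|p/q-\alpha|$. That disc is at distance $\gtrsim|p/q-\alpha|$ from $\alpha$. ∎

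**Proof of the Corollary.** Let $\Psi$ match the parameters of two families that have equal irrational rotation numbers. By Theorem C(1), $\Psi$ has a finite nonzero derivative at every point of its domain. The domain is therefore the union over $m$ of the sets where $|\Psi t'-\Psi t|\le m|t'-t|$ whenever $|t'-t|<1/m$. On each such set $\Psi$ is locally Lipschitz. So $\Psi$ does not increase Hausdorff dimension, and by symmetry it preserves it. ∎

## 7. Self-similarity

We first turn a renormalized family back into a monotone family of circle maps.

**Lemma 10.** Let $(U,V)$ be a basis in an analytic family of actions, with $k(U),k(V)>0$. Assume the following.

- $\partial_tU\ge0$, and $\partial_tV>0$ off a discrete set of $x$.
- $U_t$ has a critical point $c_t$, continuous in $t$, of local degree at least $d$.
- At $t=0$, $\rho(U)>0$ and $-\rho(V)/\rho(U)\in(0,1)$ is irrational.
- At $t=0$, with $c=c_0$, we have $V'\asymp|x-c|^{d-1}$ on $[c,Uc]$ and $U'\asymp|x-c|^{d-1}$ on $[Vc,c]$.

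Then for small $t$ the pair $(U_t,V_t)$ is conjugate to $(x+1,g_t)$, where $g_t$ is a monotone critical family of order $d$. The conjugacy is an analytic diffeomorphism near a fundamental domain of $U_t$.

*Proof.* Take $y$ slightly to the right of $c$, and put $Y=[y,U_0y)$. Then $U_t$ is a local diffeomorphism at $y$. Identifying $(x,t)$ with $(U_tx,t)$ near $x=y$ gives a real-analytic surface fibred in circles.

By the Morrey–Grauert approximation theorem, this surface has an analytic map to $\mathbb R/\mathbb Z$ that is an orientation-preserving diffeomorphism on the fibres with small $t$. Lift it to $\Phi_t$ near $\overline Y$, extend by $\Phi_tU_t=\Phi_t+1$, and put $g_t=\Phi_tV_t\Phi_t^{-1}$.

For $x\in Y$ let $Z=V$ if $V_0x\ge y$, and $Z=UV$ otherwise. Then $Z_0x\in Y$, and near $\Phi_0(x)$ we have $g_t=\Phi_tZ_t\Phi_t^{-1}$ modulo 1. So $g_t$ is jointly analytic. Its only critical point comes from $V_t^{-1}(c_t)$ and has degree $d$.

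Differentiate at $t=0$, denoting $\partial_t$ by a dot. With $\xi=\dot\Phi\circ(\Phi_0|_Y)^{-1}$,
$$\dot g=\xi\circ g_0-g_0'\xi+\big((\Phi_0'\circ Z_0)\,\dot Z\big)\circ(\Phi_0|_Y)^{-1}.$$
The identity defining the measure $\nu$ of $g_0$ holds for bounded Borel $\xi$. The last term is nonnegative, and positive on an open set. Hence $\int\dot g\,d\nu>0$.

By Lemma 9, the Hahn–Banach theorem and (7), conjugation by $\mathrm{id}+t\xi_1$ for a suitable trigonometric polynomial $\xi_1$ makes the family monotone. ∎

In both actions of the lemma, $P$ is a positive word in $U$ and $V$. So the invariance statement of §3.2 applies when the basis $(V,U)$ has determinant one.

**Proof of Theorem D.** Fix one family $f_t$ and put $u(t)=\tau(f_t)-\alpha$. We write $\sim$ when a ratio tends to 1 as $t\to0$.

*Step 1: the constant $\delta$.* For large even $n$, let $U=f^{q_n}-p_n$ and $V=f^{q_{n+1}}-p_{n+1}$. By the classical real bounds [dFdM, I, §3], the maps $f_0^{q_{n+1}-1}$ on $f_0[c,Uc]$ and $f_0^{q_n-1}$ on $f_0[Vc,c]$ are diffeomorphisms of uniformly bounded distortion. So Lemma 10 applies. It gives monotone families $g^{(n)}$ with
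$$\tau(g_t^{(n)})=M_n(\tau(f_t)),\qquad M_n(z)=\frac{q_{n+1}z-p_{n+1}}{q_nz-p_n}.$$

Fix a large even $n_0$ and put $n_j=n_0+jr$. By periodicity, $M_{n_j}=M^jM_{n_0}$ for a real Möbius map $M$ that fixes $\beta=M_{n_0}(\alpha)$ and has $M'(\beta)=\Lambda$. Apply Theorem C(3) to $g^{(n_1)}$ and $g^{(n_0)}$. We obtain $\delta>0$ with
$$u(\delta t)\sim\Lambda u(t).\tag{9}$$

*Step 2: an exactly self-similar family.* Apply Proposition 8 to the fractions $p_{n_j}/q_{n_j}$, with $K=2$ and base parameter $0$. Write $\ell_j$ for the parameter scales. The pair $(U,V)$ converges along a subsequence. Its limit satisfies the hypotheses of Lemma 10, by Proposition 8(2) and the uniform distortion bound. By Proposition 8(3), the resulting monotone family $g^*$ satisfies, for small $s$,
$$\tau(g^*_s)=\lim M_{n_j}\big(\tau(f_{\ell_js})\big).$$

Let $\Xi$ be the real Möbius map with $\Xi(\beta)=0$, $\Xi\circ M=\Lambda\Xi$ and $(\Xi M_{n_0})'(\alpha)=1$. For small $s$ define
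$$T(s)=\Xi(\tau(g_s^*))=\lim\Lambda^ju(\ell_js).$$
By (9), $T(\delta s)=\Lambda T(s)$. The function $T$ is continuous and vanishes only at $0$, so $\delta>1$. Extend $T$ to $\mathbb R$ by the functional equation. By Theorem B applied to $g^*$, it takes nonreal values.

*Step 3: convergence.* Let $\tilde f_t$ be any family as in the theorem. Compare its family $\tilde g^{(n_0)}$ with $g^*$ by Theorem C(3). This gives $\tau(\tilde f_t)-\alpha\sim T(\kappa t)$ for some $\kappa>0$. The convergence on $\mathbb R$ follows from the functional equation.

For $\tilde f_t=f+t$, put $T_j(\omega)=\Lambda^j(\tau_f(\delta^{-j}\omega)-\alpha)$. The functions $1/(T_j+i)$ are bounded by 1 and are the Poisson integrals of their boundary values. So they converge locally uniformly on $\overline{\mathbb H}$. The limit has no zeros on $\mathbb R$, and by Hurwitz's theorem it has none in $\mathbb H$. This extends $T$ to $\overline{\mathbb H}$ and proves the convergence there.

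Finally, $T$ is not an automorphism of $\mathbb H$, since $T(\mathbb R)\not\subset\mathbb R$. The Schwarz–Pick lemma gives
$$\log\Lambda\le\operatorname{dist}_{\mathbb H}\big(T(i),\Lambda T(i)\big)<\operatorname{dist}_{\mathbb H}(i,\delta i)=\log\delta.\qquad∎$$

## 8. Diffeomorphisms

The idea is that $f^q-p-\mathrm{id}$ is a bounded holomorphic function with many zeros.

**Lemma 11.** Let $f$ be a diffeomorphism to which Lemma 1 applies, with constant $\eta$, on all intervals of length at most $r_0$. Suppose a cycle with multiplier $\lambda$ has all its gaps at most $M$. If $m\ge1$ is an integer with $3mM\le r_0$ and $9\eta m^2M\le\pi/6$, then $|\lambda-1|\le3(3/5)^m$.

*Proof.* List the lifted points $x_j$ of the cycle in increasing order. Index them so that $x_m-x_0$ is the smallest of the numbers $x_{j+m}-x_j$. Put $I=[x_{-m},x_{2m}]$.

We have $|f^jI|\le3mM$ and $\sum_{j<q}|f^jI|=3m$. So $\eta\sum_{j<q}|f^jI|^2\le\pi/6$. By Lemma 1, $P=f^q-p$ maps $D_{\pi/2}(I)$ into $D_{\pi/3}(I)$.

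Conjugate by the real Möbius map that sends $x_{-m},x_0,x_{2m}$ to $-1,0,1$. It respects lenses, so now $|P(z)-z|\le1+\sqrt3<3$ on the unit disc. Since $\operatorname{Cr}(x_{-m},x_0,x_m,x_{2m})\ge1/4$, the points $x_1,\dots,x_m$ go into $(0,3/5]$.

These points and $0$ are zeros of $P(z)-z$. Divide by the corresponding Blaschke product and evaluate at $0$. ∎

Apply the lemma to a repelling cycle and use (4). If all cycles with rotation number $p/q$ in the family have gaps at most $M$, then
$$\operatorname{size}\mathcal B_{p/q}\le Cq^{-2}\exp\Big(-C^{-1}\min\big(M^{-1},(\eta M)^{-1/2}\big)\Big).\tag{10}$$
When no $m\ge1$ is admissible, this is the bound of [BG].

**Proof of Theorem E.** *Part 1.* For irrational rotation numbers, Denjoy's inequality gives $\max|f^{q_n}-p_n-\mathrm{id}|\le C\theta^n$. Here $C$ and $\theta<1$ depend only on the variation of $\log f'$ [H].

Let $p'/q'$ be the convergent of $p/q$ of index $N-1$. It is also the convergent of that index for all irrational numbers close enough to $p/q$, on either side. By monotonicity, $|f_t^{q'}-p'-\mathrm{id}|\lesssim\theta^N$ whenever $\rho(f_t)=p/q$. The map $f_t^{q'}-p'$ sends each point of a cycle to its neighbour. So we may take $M\asymp\theta^N$ in (10), which gives the bound with $\vartheta=\theta^{-1/2}$. If $p/q$ tends to an irrational number, then $N\to\infty$.

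*Part 2.* By the Herman–Yoccoz theorem [Y2], after an analytic conjugacy and a shift of the parameter we may assume $f_0(x)=x+\alpha$. Let $\varepsilon=|\alpha-p/q|$ be small and $\rho(f_t)=p/q$. Monotonicity gives $|t|\lesssim\varepsilon$, so we may take $\eta\lesssim\varepsilon$. Comparing the first $q_n$ points of an orbit with those of the rotation, we see that the gaps are $\lesssim1/q_n+q_n\varepsilon$.

Choose $n$ with $q_n\le\varepsilon^{-(\sigma-1)/\sigma}<q_{n+1}$. The Diophantine condition gives $q_{n+1}\lesssim q_n^{\sigma-1}$, so $q_n\gtrsim\varepsilon^{-1/\sigma}$. Thus we may take $M\asymp\varepsilon^{1/\sigma}$ in (10), which gives the claim.

*Part 3.* For each fraction choose $\varepsilon_{p/q}\in(0,1/q)$ with $\phi(\varepsilon_{p/q})<q^2\operatorname{size}\mathcal B_{p/q}$. The numbers $\alpha$ that satisfy $|\alpha-p/q|<\varepsilon_{p/q}$ for infinitely many fractions form a dense $G_\delta$ subset of $R$. ∎

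The hypothesis of part 3 holds for the Arnold family $x+t+b\sin2\pi x$ with $0<b<1/2\pi$. No iterate of a non-affine entire map is a translation. So every locking interval is nondegenerate and, by Sard's theorem, contains hyperbolic parameters.
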